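\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\DC}{P_C^c(D_n)}
\newcommand{\UC}{P_C^c(K_n)}
\newcommand{\DP}{P_{\mathrm{path}}^c(\tilde D_n)}
\newcommand{\UP}{P_{\mathrm{path}}^c(K_{n+1})}
\newcommand{\dout}{\delta^{\mathrm{out}}}
\newcommand{\din}{\delta^{\mathrm{in}}}
\DeclareMathOperator{\dist}{dist}

\title{Integer characterizations of cardinality constrained cycle and path polytopes by facets only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the convex hull of the simple cycles, or of the simple paths between two fixed nodes, whose cardinalities belong to a prescribed set. Kaibel and Stephan described the integer points of these polytopes by a system that can be separated in polynomial time and whose inequalities define facets under conditions on the cardinalities. We remove all conditions. For every set of cardinalities, in complete digraphs and complete graphs, there is an integer characterization in which every inequality defines a facet and which can be separated exactly in polynomial time. We also show that the natural facet defining version of the earlier model is NP-hard to separate. Our system avoids this obstacle by excluding long subtours with ladder inequalities instead of cut inequalities.
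\end{abstract}

\section{Introduction}

Fix a \emph{cardinality sequence} $c=(c_1,\dots,c_m)$ of integers $2\le c_1<\dots<c_m\le n$, which we also treat as a set. A simple cycle or path is \emph{feasible} if its number of arcs or edges belongs to $c$. We study four convex hulls of incidence vectors. The \emph{cycle polytopes} $\DC$ and $\UC$ are spanned by the feasible cycles of the complete digraph and of the complete graph on $n$ nodes; for the latter, $c_1\ge3$. The \emph{path polytopes} $\DP$ and $\UP$ are spanned by the feasible directed and undirected $(0,n)$-paths in the complete digraph and graph on $\{0,\dots,n\}$. Arcs entering $0$, arcs leaving $n$, and the direct connection from $0$ to $n$ are deleted.

We glue $0$ and $n$ into one node $\rho$, the \emph{root}, so that paths become cycles through $\rho$. In the undirected case the edges $0j$ and $jn$ remain distinct. In all four cases we then have a set $N$ of $n$ nodes and a set $E$ of arcs or edges. Conditions involving $\rho$ are void for cycle polytopes. We write $\delta(Z)$ for the elements of $E$ with exactly one end in $Z\subseteq N$, and
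\[
x(F)=\sum_{e\in F}x_e,\qquad y_i=\tfrac12x(\delta(i)),\qquad y(Z)=\sum_{i\in Z}y_i .
\]
Thus $y_i$ indicates whether a cycle visits $i$, and $x(E)=y(N)$.

For $m=1$, facets of these polytopes were found by Hartmann and \"Ozl\"uk~\cite{HO}, Maurras and Nguyen~\cite{MN}, and Stephan~\cite{St}. Without cardinality restrictions, see Balas and Oosten~\cite{BO} and Bauer~\cite{Ba}. General sequences were treated for set systems by Gr\"otschel~\cite{Gr}, for cycles and paths by Kaibel and Stephan~\cite{KS}, and later for matroids by Maurras and Stephan~\cite{MS}. For $\DP$, the model of \cite{KS} consists of flow conservation, $y_\rho=1$, $x\in\{0,1\}^E$, and
\begin{gather}
y_i\le1,\qquad c_1\le x(E)\le c_m,\label{ks1}\\
x(\delta(Z))\ge 2y_j\qquad (j\in Z\subseteq N\setminus\{\rho\}),\label{ks2}\\
(c_{p+1}-|W|)\,y(W)-(|W|-c_p)\,y(N\setminus W)\le c_p(c_{p+1}-|W|).\label{CF}
\end{gather}
The \emph{cardinality forcing inequalities} \eqref{CF} range over all $W\ni\rho$ with $c_p<|W|<c_{p+1}$. This model can be separated in polynomial time, and many of its inequalities define facets. The exceptions, however, cannot simply be dropped or replaced by known facets. There are two main obstacles.

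First, if $c_{p+1}=c_p+2<n$, no inequality \eqref{CF} for this gap defines a facet. The other families of \cite{KS} help only under further assumptions on $c$. For example, if $c=(4,5,7)$ and $n\ge8$, none of the facets given there cuts off a path with six arcs.

Second, \eqref{ks2} is not a facet when $n-|Z|<c_1$. It is then dominated by the \emph{min-cut inequality} $x(\delta(Z))\ge2$. We prove that these min-cut inequalities are NP-hard to separate, even for points that satisfy \eqref{ks1}--\eqref{CF} (Theorem~\ref{hard}).

Our main result is that facets and polynomial separation can nevertheless always be had together.

\begin{Theorem}\label{main}
Let $P$ be any of the four polytopes, for any $n$ and any cardinality sequence $c$. There is a system $\Sigma$ of linear equations and inequalities, valid for $P$, with the following properties.
\begin{enumerate}
\item[(i)] Every inequality of $\Sigma$ defines a facet of $P$.
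\item[(ii)] The integer solutions of $\Sigma$ are exactly the vertices of $P$.
\item[(iii)] Given $n$, $c$ and a rational vector $x$, one can confirm that $x$ satisfies $\Sigma$, or find a violated member of $\Sigma$, in time polynomial in $n$ and the encoding length of $x$.
\end{enumerate}
\end{Theorem}

The main idea concerns the second obstacle. The facet defining form of a cut inequality depends on the sizes of the two shores, and restricting these sizes makes the minimum cut problem hard. We therefore need an inequality that involves one arbitrary cut and boundedly many special nodes, that cuts off two disjoint long cycles, and that defines a facet however the other nodes are divided between the shores. A \emph{ladder inequality} with eight special nodes has these properties. Ladder inequalities are known as facets of the symmetric \cite{BC,BCQW} and asymmetric \cite{QW} traveling salesman polytopes. What is new here is that this one remains a facet under cardinality constraints, with coefficients independent of the shore sizes, and that it can replace the cut inequalities. For the first obstacle we adapt the modified cardinality forcing inequalities of \cite{KS} to an arbitrary isolated gap and to all four polytopes.

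Section~2 collects the known facets that we use. Section~3 treats the directed path polytope, and Section~4 passes to the other three. Section~5 assembles $\Sigma$.

\section{The four polytopes and their known facets}

The \emph{basic equations} are flow conservation in the directed cases, $y_\rho=1$ for $\DP$, degree one at $0$ and at $n$ for $\UP$, and $x(E)=c_1$ if $m=1$. We write $x_{[ij]}$ for the sum of $x_e$ over all $e$ joining $i$ and $j$. We write $x(U:r)$ for the sum over the arcs from $U$ into $r$, or over the edges between $U$ and $r$. For $\UP$, $x(U:\rho)$ counts only the edges between $U$ and the end $n$.

A cycle is \emph{tight} if it satisfies the inequality under discussion with equality. To prove that a valid inequality defines a facet, we take an equation $dx=d_0$ satisfied by all tight feasible cycles. We then reduce $d$ to zero by subtracting multiples of the inequality and of the basic equations. In each instance a feasible cycle that is not tight is evident. Adding a multiple of $x(\dout(X))-x(\din(X))$ is called \emph{shifting at $X$}.

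Forgetting orientations is a linear map $\pi$ from each directed polytope onto its undirected counterpart.

\begin{Lemma}[cf.\ \cite{HO,KS}]\label{deorient}
If $\varphi$ is affine and $\varphi\circ\pi\ge0$ defines a facet of $P$, then $\varphi\ge0$ defines a facet of $\pi(P)$.
\end{Lemma}
\begin{proof}
If an affine function $\psi$ vanishes on the face defined by $\varphi$, then $\psi\circ\pi$ vanishes on the facet. So it is a multiple of $\varphi\circ\pi$ on $P$, and $\psi$ is a multiple of $\varphi$ on $\pi(P)$.
\end{proof}

\begin{Lemma}\label{rot}
Let $t\ge2$. If all paths with $t$ nodes in a complete graph or digraph on at least $t$ nodes have weight zero, then all weights are zero.
\end{Lemma}
\begin{proof}
This is clear for $t=2$. For $t\ge3$, every arc or edge on a $t$-cycle has the same weight $\omega$ as the whole cycle. Hence $t\omega=\omega$.
\end{proof}

\begin{Theorem}[see \cite{GP}]\label{tsp}
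(a) A linear function that is constant on the Hamiltonian cycles of a complete digraph with at least three nodes has the form $d(i,j)=\alpha_i+\beta_j$.

(b) For $n\ge6$ and $c=(n)$, the inequalities $x_e\ge0$ and $x(\delta(Z))\ge2$, $2\le|Z|\le n-2$, define facets of both cycle polytopes.
\end{Theorem}

Put $\varepsilon(Z)=1$ if some feasible cycle avoids $Z$, that is, if $n-|Z|\ge c_1$ and $\rho\notin Z$. Otherwise put $\varepsilon(Z)=0$. For $2\le|Z|\le n-2$, $u\in Z$ and $v\notin Z$, the \emph{cut inequality}
\begin{equation}\label{cut}
\tfrac12x(\delta(Z))\ge1-\varepsilon(Z)(1-y_u)-\varepsilon(N\setminus Z)(1-y_v)
\end{equation}
is valid. It comprises the min-cut, one-sided min-cut and multiple cycle exclusion inequalities of \cite{KS}.

\begin{Theorem}\label{known}
Let $P$ be one of the four polytopes, $c_m>20$ and $c\ne(n)$. The following inequalities define facets of $P$.
\begin{enumerate}
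\item[(a)] $x_e\ge0$ and $y_i\le1$ for $i\ne\rho$, unless $P$ is a path polytope and $c=(2,n)$. For $\UP$ with $c=(2,n)$, $x_e\ge0$ still defines a facet if $e\notin\delta(\rho)$.
\item[(b)] For $m\ge2$: $x(E)\le c_m$ if $c_m<n$; and $x(E)\ge c_1$ if $c_1\ge4$, or if $c_1=3$ and $P$ is a cycle polytope.
\item[(c)] All cut inequalities \eqref{cut}, if $c\ne(2,n)$.
\item[(d)] The inequalities \eqref{CF} with $|W|+2\le c_{p+1}<n$ or $|W|+1=c_{p+1}=n$.
\end{enumerate}
\end{Theorem}

For $m\ge2$ this is contained in \cite[Sections 3.1 and 3.2, Theorem 4.3, Corollaries 4.1, 4.2 and 4.4]{KS}. For $m=1$ see \cite[Theorems 10--14]{HO}, \cite[Theorems 3.1--3.4 and 4.9]{St} and \cite[Proposition 2]{MN}, together with Lemma~\ref{deorient}. The numbering for \cite{KS,St} is that of the arXiv versions.

\section{Facets of the directed path polytope}

\subsection{Facets that exclude a single cardinality}

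Call $k$ an \emph{isolated gap} if $k\notin c$, $k-1\in c$, $k+1\in c$ and $k+1<n$.

\begin{Theorem}\label{gap}
Let $k$ be an isolated gap, and let $N=\{\rho\}\,\dot\cup\,W\,\dot\cup\,U$ with $|W|=k-2$. The \emph{gap inequality}
\begin{equation}\label{gapP}
y(W)-y(U)+2x(U:\rho)\le k-2
\end{equation}
defines a facet of $\DP$.
\end{Theorem}

\begin{proof}
If a cycle enters $\rho$ from $W$, the left-hand side is at most $|W|$. If it enters $\rho$ from $U$, then $y(U)\ge1$. A violation then requires $y(W)=k-2$ and $y(U)=1$, hence cardinality $k$. So \eqref{gapP} is valid.

Note that $|U|\ge3$. For $w\in W$ and distinct $u,u'\in U$, the cycles
\[
(\rho,[W]),\qquad(\rho,[W\setminus\{w\}],u),\qquad(\rho,[W\cup\{u'\}],u)
\]
are feasible and tight, where brackets denote an arbitrary ordering. Let $dx=d_0$ hold for all of them. Shift so that $d(\rho,j)=0$ for all $j$.

Fix $u$ and $u'$. Replace $u$ and $\rho$ by one node that has the entering arcs of $u$ and the leaving arcs of $\rho$. The cycles of the third kind become all Hamiltonian cycles on $k\ge3$ nodes. By Theorem~\ref{tsp}(a) and $d(\rho,j)=0$, there are numbers $\alpha_i$ and $\beta$ with
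\[
d(i,j)=\alpha_i,\qquad d(i,u)=\alpha_i+\beta\qquad(i,j\in W\cup\{u'\},\ i\ne j).
\]
We claim that $d(w,u)$ does not depend on $u\in U$. If $|W|\ge2$, then $d(w,u')=d(w,w')$ for $w'\in W\setminus\{w\}$ and every $u'\in U$. If $W=\{w\}$, the cycles $(\rho,u)$ and $(\rho,u',w,u)$ give $d(w,u)=-d(u',w)$ for all $u\ne u'$, and $|U|\ge3$ gives the claim. Thus $\beta=0$ for every pair $u,u'$. Consequently, for $i,j\ne\rho$, the value $d(i,j)=\alpha_i$ depends only on $i$.

With $\alpha(W)=\sum_{w\in W}\alpha_w$, the three kinds of cycles now give
\[
\alpha(W)-\alpha_w+d(w,\rho)=\alpha(W)-\alpha_w+d(u,\rho)=\alpha(W)+\alpha_{u'}+d(u,\rho)=d_0 .
\]
The second expression shows that $\alpha_w=\alpha$ and $d(u,\rho)=\tau$ are constant. The other two give $d(w,\rho)=\tau$ and $\alpha_{u'}=-\alpha$. Hence, modulo flow conservation, $dx$ is $\alpha$ times the left-hand side of \eqref{gapP} plus $(\tau-\alpha)y_\rho$.
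\end{proof}

\subsection{Facets that exclude subtours}

Partition $N$ into eight \emph{terminals} $a,a',b,b',f,f',g,g'$ and two \emph{hubs} $S$ and $T$, with $|S|,|T|\ge10$ and $\rho\in T$. Put
\[
H=S\cup\{a,b,f\},\qquad H'=\{a',b',f'\},\qquad O=T\cup\{g,g'\}.
\]
Let $F\subseteq E$ consist of all elements joining one of the pairs $aa'$, $bb'$, $ff'$, $ga$, $g'a'$. The \emph{ladder inequality} is
\begin{equation}\label{ladder}
\begin{split}
&x(\delta(H)\setminus F)+x(\delta(H')\setminus F)\\
&\qquad+2(1-x_{[bb']})+2(1-x_{[ff']})+(1-x_{[ga]})+(1-x_{[g'a']})\ \ge\ 2 .
\end{split}
\end{equation}
In the terminology of \cite{BCQW}, its handles are $H$ and $H'$, its pendant teeth are $\{g,a\}$ and $\{g',a'\}$, and its other teeth are $\{b,b'\}$ and $\{f,f'\}$.

\begin{Theorem}\label{lad}
If $20<c_1<n-20$, every ladder inequality defines a facet of $\DP$.
\end{Theorem}

\begin{proof}
\emph{Validity.} Consider any cycle with at least three arcs. All six terms in \eqref{ladder} are nonnegative. Their sum equals
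\[
x(\delta(H))+x(\delta(H'))-4(x_{[bb']}+x_{[ff']})-2(x_{[aa']}+x_{[ga]}+x_{[g'a']})+6,
\]
so it is even. Suppose it is zero. Then the cycle uses the pairs $bb'$, $ff'$, $ga$, $g'a'$, and it crosses $\delta(H)$ and $\delta(H')$ only in $F$. Since $x(\delta(H))$ is even, it also uses $aa'$. Now $g,a,a',g'$ are consecutive, so no arc of the cycle leaves $S\cup\{b,b',f,f'\}$. This is impossible, because the cycle visits both $a$ and $b$.

\medskip
\emph{Tight cycles.} A \emph{pattern} is a cyclic word in the terminals and the letters $S,T$. It is \emph{realized} by replacing the hub letters with disjoint nonempty paths in the respective hubs. The left-hand side of \eqref{ladder} depends only on the pattern. The following patterns are tight; each letter in parentheses may be kept or omitted.
\[
\begin{array}{ll@{\qquad}ll}
\Pi_1:& T\,g\,a\,S\,f\,f'\,a'\,g' & \Pi_7:& T\,g\,a\,(T)\,g'\,a'\,b'\,b\,S\,f\,f'\\
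\Pi_2:& T\,g\,a\,S\,b\,b'\,f'\,f\,(S)\,(g') & \Pi_8:& T\,g'\,a'\,(T)\,g\,a\,S\,b\,b'\,f'\,f\\
\Pi_3:& T\,g'\,a'\,b'\,b\,S\,f\,f'\,(g) & \Pi_9:& T\,g\,a\,S\,b\,b'\,f'\,f\,(S)\,a'\,g'\\
\Pi_4:& T\,g'\,a'\,a\,S\,b\,b'\,f'\,f\,(S)\,(g) & \Pi_{10}:& T\,g\,a\,(S)\,b'\,b\,S\,f\,f'\,a'\,g'\\
\Pi_5:& T\,g\,a\,a'\,b'\,b\,S\,f\,f'\,(g') & \Pi_{11}:& T\,g\,a\,S\,b\,b'\,f\,f'\,a'\,g'\\
\Pi_6:& T\,g\,a\,a'\,g'\,T\,S\,b\,b'\,f'\,f & &
\end{array}
\]
With the optional letters omitted, each one of the following replacements preserves tightness:
\begin{equation}\label{repl}
\begin{array}{ll}
\text{in }\Pi_1:& S\to SbS,\quad S\to bS,\quad S\to Sb,\quad f'a'\to f'b'a';\\
\text{in }\Pi_2:& T\to Tg'T,\quad b'f'\to b'a'f';\\
\text{in }\Pi_3:& S\to SaS,\quad T\to TgT,\quad T\to Tg .
\end{array}
\end{equation}
Tightness is also preserved by reversal and by exchanging $(b,b')$ with $(f,f')$. Every statement derived from a pattern below is meant to include its images under these two symmetries.

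All these patterns have at most $11$ letters and contain each hub letter once or twice. So each has a realization through $\rho$ with $c_1$ nodes. Moreover, each hub letter is adjacent to every other letter in some pattern.

Let $dx=d_0$ hold for all tight $c_1$-cycles through $\rho$. We show that
\begin{equation}\label{span}
\text{modulo flow conservation, $dx$ is a combination of \eqref{ladder}, $y_\rho$ and $x(E)$.}
\end{equation}

\medskip
\emph{Step 1: reduction to patterns.} Call $(h;i,j)$ \emph{admissible} if $h\ne\rho$ is a hub node, the arc $(i,j)$ is not incident with $h$, and $i$ or $j$ lies in the same hub as $h$. Put
\[
\Delta(h;i,j)=d(i,h)+d(h,j)-d(i,j).
\]
Given two admissible triples, choose distinct $h',t,t'\in T\setminus\{\rho\}$ that occur in neither. This is possible as $|T|\ge10$. Let $(h;i,j)$ be one of the two triples. Some pattern has a realization with at most $15$ nodes that contains $\rho$, $(i,j)$ and $(t,t')$ and avoids $h$ and $h'$. Since $15\le c_1-1\le n-10$, we can add further hub nodes until it has exactly $c_1-1$ nodes, keeping these properties. Inserting $h$ into $(i,j)$, or $h'$ into $(t,t')$, gives a tight $c_1$-cycle. Hence $\Delta(h;i,j)=\Delta(h';t,t')$.

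Thus $\Delta$ is constant on admissible triples. After subtracting a multiple of $x(E)$ it is zero. Shifts and multiples of $x(\dout(\rho))$ do not change $\Delta$.

Fix $s_0\in S$. Shift so that $d(t,\rho)=0$ for $t\in T\setminus\{\rho\}$ and $d(s,s_0)=0$ for $s\in S\setminus\{s_0\}$. From $\Delta(t;i,\rho)=0$ we get $d(i,t)=d(i,\rho)$. In particular, $d$ vanishes inside $T\setminus\{\rho\}$. Then $\Delta(t;\rho,t')=0$ shows that $d(\rho,t)$ is independent of $t$, and we make it zero with a multiple of $x(\dout(\rho))$. Now $\Delta(t;\rho,j)=0$ gives $d(t,j)=d(\rho,j)$. The same argument applies to $S$ with $s_0$ in place of $\rho$, except that $d(s_0,s')=0$ follows from $\Delta(s_0;s,s')=0$.

So $d$ vanishes inside each hub, and its other values depend only on the letters of the two end nodes. We may therefore write $d(S,a)$, $d(T,S)$ and so on. Every pattern above has $d$-weight $d_0$.

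\medskip
\emph{Step 2: arcs inside $H$, $H'$ and $O$.} The replacements $SbS$, $SaS$, $TgT$ and $Tg'T$ in \eqref{repl} give $d(S,u)+d(u,S)=0$ for $u\in\{a,b,f\}$, and $d(T,u)+d(u,T)=0$ for $u\in\{g,g'\}$. Shifting at these five terminals makes all ten values zero. The replacements $bS$, $Sb$ and $Tg$ then give $d(a,b)=d(b,f)=d(g,g')=0$. By symmetry, $d$ vanishes inside $H$ and inside $O$.

The two remaining replacements give $d(i,j)+d(j,k)=d(i,k)$ for every ordering $(i,j,k)$ of $H'$. Thus $d$ is a potential difference on $H'$, and shifts at its nodes make it vanish there too.

\medskip
\emph{Step 3: the remaining arcs.} Comparing $\Pi_1$ with its exchanged version gives $d(b,b')=d(f,f')$ and $d(b',b)=d(f',f)$. A shift at $H'$ makes these four values equal, and subtracting a multiple of \eqref{ladder} makes them zero. Shift at $H\cup H'$ so that $d(g,a)=d(a,g)=:\sigma$. These operations preserve the conclusions of Steps 1 and 2. By $\Pi_1$ and its reverse, $d(a',g')=d(g',a')=:\tau$ and $d_0=\sigma+\tau$. We now obtain the following, in both directions for each pair.
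\begin{itemize}
\item By $\Pi_2$, $d=\tau$ between $\{S,b,f\}$ and $\{T,g'\}$.
\item By $\Pi_3$, $d=\sigma$ between $\{b',f'\}$ and $\{T,g\}$.
\item By $\Pi_4$ without optional letters, $d=\sigma-\tau$ between $a$ and $a'$. Keeping $g$ gives $d=\tau$ between $\{S,b,f\}$ and $g$.
\item By $\Pi_5$ without $g'$, $\sigma+(\sigma-\tau)+\sigma=\sigma+\tau$, so $\sigma=\tau$. Keeping $g'$ gives $d=\sigma$ between $\{b',f'\}$ and $g'$.
\item By $\Pi_6$, $\sigma+3\tau=\sigma+\tau$. Hence $\sigma=\tau=d_0=0$.
\end{itemize}
Each version of $\Pi_7,\dots,\Pi_{11}$ has exactly one arc whose value is not yet known to be zero. These arcs join, respectively, $a$ to $\{T,g'\}$, $a'$ to $\{T,g\}$, $a'$ to $\{S,f\}$, $b'$ to $\{S,a\}$, and $b'$ to $f$. With their symmetric images they are all the remaining arcs. So $d=0$, which proves \eqref{span}.

If $m=1$, we are done. If $m\ge2$, the pattern $\Pi_6$ contains all terminals and thus also has a realization through $\rho$ with $c_2$ nodes. For an equation satisfied by all tight feasible cycles, this forces the coefficient of $x(E)$ in \eqref{span} to vanish.
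\end{proof}

\subsection{Separation}\label{sep}

Let $x\ge0$ satisfy the basic equations. The left-hand side of \eqref{gapP} is a constant plus
\[
\sum_{w\in W}\bigl(2y_w-2x(\{w\}:\rho)\bigr),
\]
so a most violated gap inequality is found by sorting. The same holds for \eqref{CF} with $|W|$ fixed.

For \eqref{ladder}, enumerate the eight terminals and ten nodes of each hub. The left-hand side is then $x(\delta(H))$ plus a constant, and $H$ is restricted only by prescribed members and nonmembers. One minimum cut computation finds the best $H$.

In contrast, the min-cut inequalities are hard to separate. They are listed among the polynomially separable classes in \cite[Section 3.4]{KS}. When $c$ is part of the input, that statement fails unless $\mathrm{P}=\mathrm{NP}$.

\begin{Theorem}\label{hard}
Given $n$, $c$ and a rational $x\ge0$ that satisfies the basic equations of $\DP$ and \eqref{ks1}--\eqref{CF}, it is NP-complete to decide whether $x(\delta(Z))<2$ for some $Z\ni\rho$ with $2\le|Z|<c_1$.
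\end{Theorem}

\begin{proof}
Membership in NP is clear. It is NP-complete to decide whether a $q$-regular graph $G$ has a clique of size $k$, where $2\le k\le q$. This follows by complementation from the independent set problem in cubic graphs~\cite[GT20]{GJ}.

Let $V$ be the node set of $G$ and $\nu=|V|$, and put $\theta=q-k+1+1/k\ge1$. Let $N$ consist of $\rho$, $V$ and $2k+3$ new nodes. Take $c=(k+2,k+3,\dots,n)$, so that there are no inequalities \eqref{CF}. Let $x'$ equal $1/\nu$ on all arcs between $\rho$ and $V$, equal $1/(\theta\nu)$ on both orientations of each edge of $G$, and vanish elsewhere. Let $x''$ be the incidence vector of a cycle through $\rho$ and all new nodes. Put $x=(x'+x'')/2$.

The basic equations hold. So does \eqref{ks1}, since $y'_j=(1+q/\theta)/\nu\le1$ for $j\in V$, $x'(E)=2+q/\theta\le n$, and $x''(E)=2k+4$. Write $\partial X$ for the number of edges of $G$ leaving $X\subseteq V$. For $j\in X$ we have $\partial X\ge q-|X|+1$, and hence
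\[
\tfrac12x'(\delta(X))=(|X|+\partial X/\theta)/\nu\ge y'_j .
\]
Thus $x'$ and $x''$, and therefore $x$, satisfy \eqref{ks2}.

Now let $\rho\in Z$, $|Z|\le k+1$ and $X=Z\cap V$. Then $x''(\delta(Z))\ge2$, with equality if $Z$ contains no new node, and
\[
\tfrac12x'(\delta(Z))=1-|X|/\nu+\partial X/(\theta\nu).
\]
So a set $Z$ as in the theorem exists if and only if $\partial X<\theta|X|$ for some $X$ with $1\le|X|\le k$. This says that $G[X]$ has average degree greater than $k-1-1/k$, which holds exactly when $X$ is a $k$-clique.
\end{proof}

\section{Facets of the other polytopes}

For an integer $t$, put $\dist(t)=\min_p|c_p-t|$.

\subsection{Facets of the directed cycle polytope}

\begin{Corollary}\label{dc}
(a) If $20<c_1<n-20$, every ladder inequality defines a facet of $\DC$.

(b) Let $k$ be an isolated gap, and let $N=\{r\}\,\dot\cup\,W\,\dot\cup\,U$ with $|W|=k-2$. Then
\begin{equation}\label{gapDC}
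y(W)-y(U)+2x(U:r)+\dist(k-2)\,(1-y_r)\le k-2
\end{equation}
defines a facet of $\DC$.
\end{Corollary}

\begin{proof}
(a) The validity proof did not use the root. Choose any $\rho\in T$ and apply the proof of Theorem~\ref{lad}. Since $\Pi_1$ also has a realization with $c_1$ nodes that avoids $\rho$, the coefficient of $y_\rho$ in \eqref{span} vanishes as well.

(b) On cycles through $r$, the inequality is \eqref{gapP} with $\rho=r$. Over the feasible cycles avoiding $r$, the maximum of $y(W)-y(U)$ is $|W|-\dist(|W|)$. It is attained at a cardinality of at most $k-1$. So \eqref{gapDC} is valid, and some tight cycle avoids $r$. This cycle eliminates the multiple of $y_r$ left over in the proof of Theorem~\ref{gap}.
\end{proof}

When $k-3\in c$ and $k-2\notin c$, inequality \eqref{gapDC} is the modified cardinality forcing inequality of \cite{KS}.

If $c_1=2$, the bound $x(E)\ge2$ is not a facet, and for $c=(2,n)$ the cut inequalities fail as well. The next theorem supplies substitutes. The first one is a linear ordering constraint of \cite{BO}.

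\begin{Theorem}\label{two}
Let $N=\{1,\dots,n\}$, $n\ge6$, $m\ge2$ and $c_1=2$. The following inequalities define facets of $\DC$.
\begin{enumerate}
\item[(a)] $\sum_{i<j}x_{ij}\ge1$ if $c_2=3$, and $x(E)-(c_2-2)(x_{12}-x_{21})\ge2$ if $c_2\ge4$.
\item[(b)] For $c=(2,n)$, with $\lambda=(x(E)-2)/(n-2)$:
\[
\tfrac12x(\delta(Z))\ge\lambda\quad(3\le|Z|\le n-3),\qquad
\tfrac12x(\delta(\{u,v\}))\ge\lambda+y_u-y_v\quad(u\ne v).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Validity is immediate in all cases.

(a) Subtract a multiple of the inequality so that $d_0=0$. All $2$-cycles are tight, so $d$ is antisymmetric. Shift so that $d$ vanishes on $\delta(1)$. If $c_2=3$, one orientation of every triangle is tight, and the triangles through $1$ give $d=0$.

If $c_2\ge4$, all cycles $(1,2,u_1,\dots,u_t)$ with $t=c_2-2$ are tight. Adding the equation of such a cycle to that of $(1,2,u_t,\dots,u_1)$ gives $d(2,u_1)+d(2,u_t)=0$. This holds for all pairs $u_1\ne u_t$, so $d(2,u)=0$ for all $u$. Lemma~\ref{rot} now gives $d=0$.

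(b) On Hamiltonian cycles, both inequalities are the facets $x(\delta(Z))\ge2$ of Theorem~\ref{tsp}(b). So $dx=d_0$ reduces to $\sum_i\gamma_i(1-y_i)=0$. With $\Gamma=\sum_i\gamma_i$, each tight $2$-cycle on $\{i,j\}$ gives $\gamma_i+\gamma_j=\Gamma$.

For the first inequality, all pairs inside $Z$ and all pairs inside $N\setminus Z$ are tight. For the second, all pairs inside $N\setminus\{u,v\}$ and all pairs containing $u$ are tight. In both cases, every component of the graph of tight pairs on $N$ contains a triangle. Hence $\gamma_i=\Gamma/2$ for all $i$. Then $\Gamma=n\Gamma/2$, and so $\gamma=0$.
\end{proof}

\subsection{Facets of the undirected polytopes}

\begin{Corollary}\label{und}
(a) If $20<c_1<n-20$, every ladder inequality defines a facet of $\UC$ and of $\UP$.

(b) For every isolated gap $k$, inequality \eqref{gapP} defines a facet of $\UP$.

(c) Let $k$ be an isolated gap, and let $N=\{r\}\,\dot\cup\,W\,\dot\cup\,U$ with $|W|=k-3$. Then
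\begin{equation}\label{gapUC}
y(W)-y(U)+2x(U:r)+(1+\dist(k-3))(1-y_r)\le k-2
\end{equation}
defines a facet of $\UC$.
\end{Corollary}

\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{deorient}.

(c) Here $k\ge4$ and $|U|\ge4$. On a cycle through $r$ we have $x(U:r)\le\min\{2,y(U)\}$. A violation therefore requires $x(U:r)=y(U)=2$ and $y(W)=k-3$, hence cardinality $k$. As in Corollary~\ref{dc}, the feasible cycles avoiding $r$ satisfy \eqref{gapUC}, and one of them is tight.

Fix $s\in U$. The face $x_{rs}=1$ is the undirected polytope of $(s,r)$-paths with cardinalities $c_p-1$. It has dimension $|E|-3$ by \cite[Theorem 4.3(i)]{KS}. On this face, \eqref{gapUC} becomes \eqref{gapP} for the isolated gap $k-1$ and the sets $W$ and $U\setminus\{s\}$. By (b), the face contains $|E|-3$ affinely independent tight points. All of them satisfy $x_{rs}=y_s=y_r=1$.

For distinct $u,u'\in U\setminus\{s\}$, add in turn the tight cycles $(r,u,s,[W],u')$ and $(r,u,[W])$, and a tight cycle avoiding $r$. The first has $x_{rs}=0$. The second is the first with $y_s=0$, and the third is the first with $y_r=0$. This gives $|E|$ affinely independent tight points.
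\end{proof}

For undirected paths with $c_1=2$ we also need parity constraints (cf.\ \cite{Ba}) at the two ends.

\begin{Theorem}\label{par}
Suppose that $c$ contains $2$ and some $\ell$ with $3\le\ell<n$. Then $x_{0j}\le y_j$ and $x_{jn}\le y_j$ define facets of $\UP$ for every $j\ne\rho$.
\end{Theorem}

\begin{proof}
By symmetry, consider $x_{0j}\le y_j$. It is valid, and all paths that avoid $j$ or begin with $0j$ are tight. Using the two basic equations and the inequality, arrange that $d_0=0$, $d(0j)=0$, and $d(0i_0)=0$ for one inner node $i_0\ne j$.

The paths with two edges give $d(in)=-d(0i)$ for all inner nodes $i$. Reversing the interior of an $\ell$-path $(0,i,\dots,i',n)$ that avoids $j$ then gives $d(0i)=d(0i')$. So $d$ vanishes on $\delta(\rho)$. By Lemma~\ref{rot} with $t=\ell-1$, it vanishes on all edges not incident with $j$. Finally, the $\ell$-paths beginning with $(0,j,i)$ give $d(ji)=0$.
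\end{proof}

\section{The integer characterizations}

\begin{proof}[Proof of Theorem~\ref{main}]
We distinguish five cases.

\medskip
\emph{Case 1: $c_m\le20$.} Let $\Sigma$ consist of equations for the affine hull of $P$ and one inequality for each facet. The $O(n^{20})$ vertices of $P$ can be listed. For $x$ in the affine hull, maximize the linear function given by $x$ over the polar of $P$, taken in the affine hull with the barycenter as origin. This is a linear program of polynomial size, so an optimal vertex can be found in polynomial time~\cite{GLS}. It either certifies $x\in P$ or is a violated facet.

\medskip
From now on $n\ge c_m>20$.

\medskip
\emph{Case 2: $c\ne(n)$ and $c\ne(2,n)$.} Let $\Sigma$ consist of the basic equations and the following inequalities.
\begin{enumerate}
\item[(A)] $x_e\ge0$ and $y_i\le1$ for $i\ne\rho$. For $\UP$ with $c_1=2$, also the inequalities of Theorem~\ref{par}.
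\item[(B)] The bounds of Theorem~\ref{known}(b). For $\DC$ with $c_1=2$, also the inequality of Theorem~\ref{two}(a).
\item[(C)] The inequalities of Theorem~\ref{known}(d). For each isolated gap, all inequalities \eqref{gapP}, \eqref{gapDC} or \eqref{gapUC}, according to $P$.
\item[(D)] If $20<c_1<n-20$, all ladder inequalities and the cut inequalities \eqref{cut} with $\min\{|Z|,n-|Z|\}\le20$. Otherwise, all cut inequalities.
\end{enumerate}
Property (i) follows from the preceding sections.

For (iii), first check the basic equations, (A), (B), and the cut inequalities with a shore of at most $20$ nodes. These are polynomially many. The families (C) and the ladder inequalities are separated as in Section~\ref{sep}, enumerating $r$ where necessary.

Cut inequalities with two larger shores occur only if $c_1\le20$ or $c_1\ge n-20$. In the first case $\varepsilon=1$ on each such shore not containing $\rho$, and $\varepsilon=0$ on a shore containing $\rho$. In the second case $\varepsilon=0$ on both. So it suffices to enumerate $21$ nodes on each side, including $u$, $v$ and $\rho$, and to compute a minimum cut.

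For (ii), let $x$ be an integer solution of $\Sigma$. We proceed in three steps.

\emph{The vector $x$ is a union of node-disjoint cycles.} In the directed cases this follows from (A) and flow conservation. In the undirected cases, consider $Z=\{u,j\}$ with $\rho\notin Z$. Then $\varepsilon(N\setminus Z)=0$, so \eqref{cut} gives $y_u+y_j-x_{uj}\ge y_u$, that is, $x_{uj}\le y_j$. For $\UP$ we also have $x_{0j},x_{jn}\le y_j$. This follows from (A) if $c_1=2$, and from \eqref{cut} with $Z=\{\rho,j\}$ if $c_1\ge3$. Hence $x$ is a $0/1$-vector, and every node other than $\rho$ has degree $0$ or $2$. For path polytopes, one of the cycles passes through $\rho$.

\emph{The number $k=x(E)$ belongs to $c$.} For $m=1$ this is a basic equation, so let $m\ge2$. We have $k\le c_m$ by (A) or (B). We have $k\ge c_1$ by (B), except for path polytopes with $c_1\le3$. There $k\ge2$ is automatic, and for $c_1=3$ the cut inequalities with $Z=\{\rho,j\}$ exclude $k=2$.

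Suppose $c_p<k<c_{p+1}$, and let $V$ be the set of the $k$ visited nodes.
\begin{itemize}
\item If $c_{p+1}=n$, then $x$ violates \eqref{CF} for any $W\supseteq V$ with $|W|=n-1$.
\item If $c_p+3\le c_{p+1}<n$, then $x$ violates \eqref{CF} for any $W\subseteq V$ with $\rho\in W$ and $|W|=c_p+1$.
\item Otherwise $k$ is an isolated gap. Choose $r\in V$, with $r=\rho$ for path polytopes. Obtain $W$ from $V$ by deleting $r$ and its predecessor; for $\UC$, delete $r$ and both its neighbors. The left-hand side of the corresponding gap inequality is $k-1$.
\end{itemize}
In each case $x$ violates (C).

\emph{There is only one cycle.} Suppose there are several. The node set $Z$ of any one of them violates \eqref{cut}, with $v$ on another cycle. So $20<c_1<n-20$, and every cycle has more than $20$ nodes. Take two of the cycles, the first not through $\rho$. Name four consecutive nodes of the first $b,b',f',f$, and let $S$ consist of its other nodes. Name four consecutive nodes of the second $g,a,a',g'$, avoiding $\rho$. Let $T$ consist of all remaining nodes. Then $|S|,|T|\ge17$, and the left-hand side of \eqref{ladder} is $0$. This contradicts (D).

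\medskip
\emph{Case 3: $P=\DC$ and $c=(2,n)$.} Take the basic equations and (A)--(C), and replace (D) by the inequalities of Theorem~\ref{two}(b). All of these define facets. The new ones are separated by enumeration, and by minimum cuts with three prescribed nodes on each side. As in Case 2, an integer solution is a union of disjoint cycles with $2$ or $n$ arcs in total. If it has several cycles, then $\lambda=1$ and all $y_i=1$. The node set of one of the cycles, or its complement, then yields a violated inequality.

\medskip
\emph{Case 4: $c=(n)$.} Take the subtour formulation: the basic equations, $y_i=1$, $x\ge0$, and $x(\delta(Z))\ge2$ for $2\le|Z|\le n-2$. Properties (ii) and (iii) are classical. Property (i) follows from Theorem~\ref{tsp}(b) and Lemma~\ref{deorient}, except for $x_e\ge0$ with $e\notin\delta(\rho)$ in the undirected path polytope. That inequality defines a facet for $c=(2,n)$ by Theorem~\ref{known}(a). The polytope for $(2,n)$ is an iterated pyramid over the one for $(n)$, as shown next, and all its apices satisfy $x_e=0$. So the inequality also defines a facet of the base.

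\medskip
\emph{Case 5: $P$ is a path polytope and $c=(2,n)$.} For $j\ne\rho$, let $\chi^j$ be the incidence vector of the path $(0,j,n)$. Put
\[
\lambda=\frac{x(E)-2}{n-2},\qquad\mu_j=y_j-\lambda,\qquad\hat x=x-\sum_{j\ne\rho}\mu_j\chi^j .
\]
The function $\mu_j$ equals $1$ at $\chi^j$ and vanishes at all other vertices of $P$. So $P$ is an iterated pyramid with apices $\chi^j$ over the polytope of Case 4. On the base we have $\hat x=x$ and $\lambda=1$. At the apices we have $\hat x=0$ and $\lambda=0$. Therefore
\[
\mu_j\ge0,\qquad\hat x\ge0,\qquad\hat x(\delta(Z))\ge2\lambda\quad(2\le|Z|\le n-2)
\]
define facets of $P$. Let $\Sigma$ consist of these and the basic equations.

The basic equations imply $\lambda+\sum_j\mu_j=1$ and $\hat x(\delta(i))=2\lambda$ for every $i\in N$. So, after the first two families have been checked, one global minimum cut computation separates the third.

Let $x$ be an integer solution. Then $\lambda\ge0$, $x\ge\hat x\ge0$ and $y_j\le1$. If all $\mu_j$ vanish, $x$ solves the system of Case 4. If some $\mu_j>0$, integrality gives $x\ge\chi^j$, and hence $x(\delta(\{\rho,j\}))=0$. Then $\lambda=0$, so $x(E)=2$ and $x=\chi^j$.
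\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} needs no assumption on the cardinality sequence, but it is a theoretical result. We have not tried to reduce the constant $20$, and the exponent of the running time is large. For computations one can separate \eqref{ladder} with the eight terminals alone prescribed, since its validity does not depend on the hub sizes.

We do not claim that $\Sigma$ implies all of \eqref{ks1}--\eqref{CF} for fractional points. It remains open whether some polynomially separable system of facets does. Theorem~\ref{hard} rules out the most natural candidate unless $\mathrm{P}=\mathrm{NP}$.

\end{document}
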